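\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\prb}[1]{\textup{\textsf{#1}}}
\newcommand{\PSPACE}{\textup{\textbf{PSPACE}}}
\newcommand{\NP}{\textup{\textbf{NP}}}
\newcommand{\reco}{\leftrightsquigarrow}
\newcommand{\sss}{\mathsf{s}}
\newcommand{\ttt}{\mathsf{t}}
\DeclareMathOperator{\viol}{\mathsf{viol}}
\DeclareMathOperator{\cloud}{\mathsf{cloud}}
\DeclareMathOperator{\dec}{\mathsf{dec}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{A Direct Gap Preserving Reduction to\\
Bounded-Occurrence SAT Reconfiguration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

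\begin{abstract}
A \emph{reconfiguration problem} asks whether two solutions of a combinatorial
problem are joined by a sequence of small changes.
In \prb{Maxmin E3-SAT Reconfiguration}, the changes are flips of single
variables, and the aim is to keep as many clauses as possible satisfied at all
times. Ohsaka (STACS 2023) proved that the \emph{Reconfiguration
Inapproximability Hypothesis} makes this problem \PSPACE-hard to approximate,
with perfect completeness, even on formulas of \emph{bounded occurrence}.
His proof composes six reductions and uses near-Ramanujan graphs and the
expander mixing lemma.

We give a short proof of the same theorem. We take the direct encoding of a
constraint graph as a CNF formula, give each constraint its own copies of the
variables, and impose the at-least-one clauses on a sparse family of tuples of
copies. No equality constraints are needed, and it only remains to bring the
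clauses to width three. The one result used without proof is the existence of
explicit bounded-degree edge expanders.
\end{abstract}

\tableofcontents

\section{Introduction}

Many questions about the solution space of a combinatorial problem take the
following form: can one given solution be turned into another by small steps,
without ever leaving the space? For satisfying assignments of a 3-CNF formula,
with one variable flipped per step, Gopalan, Kolaitis, Maneva, and
Papadimitriou~\cite{GKMP09} showed that the question is \PSPACE-complete.
Ito, Demaine, Harvey, Papadimitriou, Sideri, Uehara, and Uno~\cite{IDH11}
considered the relaxation in which a few clauses may fail along the way.
They proved \NP-hardness of approximation for \prb{SAT Reconfiguration} and
asked for \PSPACE-hardness.

Ohsaka~\cite{Ohs23} gave a conditional answer. His main theorem establishes
\PSPACE-hardness of approximation for 3-CNF formulas in which every variable
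occurs a bounded number of times. The occurrence bound is what allows him to
pass on to \prb{Nondeterministic Constraint Logic}, and from there to
independent sets, cliques, and vertex covers. It also accounts for most of the
work. The purpose of this paper is to obtain it more simply.

\subsection{The Working Hypothesis}

The \emph{Reconfiguration Inapproximability Hypothesis} (RIH;
Hypothesis~\ref{hyp:RIH}) concerns constraint graphs of constant arity and
alphabet size, with no restriction on the degree. It says that it is
\PSPACE-hard to tell whether two assignments are joined through satisfying
assignments, or every route between them violates a constant fraction of the
constraints at some moment. RIH has since been proved by Hirahara and
Ohsaka~\cite{HO24a} and, independently, by Karthik C.~S. and Manurangsi
(see~\cite{GKMRW}). We do not use these proofs, but they make the conclusion
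of the theorem unconditional.

\subsection{Our Results}

We reprove \cite[Theorem~3.1]{Ohs23} in full: under RIH,
\prb{Gap$_{1,1-\epsilon}$ E3-SAT$(B)$ Reconfiguration} is \PSPACE-hard for some
constants $B$ and $\epsilon>0$ (Theorem~\ref{thm:main}).
The original proof follows the route
\[
q\text{-CSP}\to\text{E}k\text{-SAT}\to\text{E3-SAT}\to\text{2-CSP}_3
\to\text{2-CSP}_6(\Delta)\to\text{E}k'\text{-SAT}\to\text{E3-SAT}(B),
\]
where subscripts are alphabet sizes and $\Delta$ is a degree bound.
In the fourth step, each vertex becomes a \emph{cloud} of copies, connected by
a near-Ramanujan graph. Equality constraints between copies would prevent a
cloud from changing its value, so they are relaxed by letting a copy hold two
values at once (\emph{alphabet squaring}). Soundness then takes a separation of
clouds by their amount of disagreement, a case analysis over the six new
symbols, and the expander mixing lemma. Our route is
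\[
q\text{-CSP}\to\text{SAT of bounded width and occurrence}\to\text{E3-SAT}(B).
\]
The second step is ordinary clause splitting. The first rests on three
observations.

\begin{itemize}
\item Use a Boolean variable for each statement ``vertex $v$ has value
$\alpha$,'' and give every constraint private copies of the variables it reads.
A constraint becomes a set of purely negative clauses, one for each forbidden
tuple. These clauses can only profit from false copies. So there is no need to
make copies agree: it is enough that each vertex have one value with
\emph{few false copies}.

\item This can be enforced by purely positive clauses, each containing one copy
of every value of $v$. If all values have many false copies, the violated
positive clauses are those in a large combinatorial rectangle. A sparse family
of clauses meets every such rectangle, and the balls of constant radius in any
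expander provide one.

\item To change the value of $v$, turn on all copies of the new value and then
turn off all copies of the old one. No clause is violated on the way.
\end{itemize}

Thus the reduction to Boolean variables and the degree reduction become a
single step. It works for every arity and alphabet, treats clouds of all sizes
alike, and involves no eigenvalues. Edge expansion does not suffice for the
analysis in~\cite{Ohs23}, because a thin layer of two-valued copies can separate
conflicting ones. Our clauses span balls, and so reach across such a layer.

\subsection{Additional Related Work}

The closest work is~\cite{Ohs23}. Passing through a state where the old and new
values are both present is the idea behind its alphabet squaring, and our
decoding is a form of its plurality vote. Clouds wired by expanders are due to
Papadimitriou and Yannakakis~\cite{PY91}, and Trevisan~\cite{Tre01} used
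dispersers to sparsify consistency tests in bounded-degree hardness proofs.
The direct encoding, with or without at-most-one clauses, is standard in SAT
solving~\cite{Wal00,FPDN05}. Hitting combinatorial rectangles by means of
expanders goes back to Ajtai, Koml\'os, and Szemer\'edi~\cite{AKS87} and Linial,
Luby, Saks, and Zuckerman~\cite{LLSZ97}. Clause splitting was applied to
reconfiguration in \cite[Lemma~3.5]{GKMP09}. We prove the versions of these last
two facts that we need. Our contribution is to sparsify the at-least-one
clauses in this way and to let them replace the consistency tests altogether.

The proofs of RIH~\cite{HO24a,GKMRW}, and the simplified proof
in~\cite{Ohs25}, establish the premise of the theorem considered here. Later
papers that need bounded-degree or regular instances obtain them from the
reductions of~\cite{Ohs23}; see \cite[Section~3.1]{HO24b} and~\cite{HO26}.
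We are not aware of an earlier alternative to that argument.

\section{Preliminaries}

\paragraph{Notations.}
We write $[n]=\{1,\dots,n\}$. Two assignments are \emph{adjacent} if they differ
in at most one coordinate. A \emph{reconfiguration sequence} is a finite
sequence of assignments in which consecutive members are adjacent. (Permitting
repetitions affects none of the quantities below.) All reductions are
deterministic.

\subsection{Boolean Satisfiability and Reconfiguration}

A \emph{clause} is a disjunction of a nonempty set of literals on distinct
variables, and its \emph{width} is the number of these literals. An
\emph{E3-CNF formula} is a conjunction of clauses of width exactly $3$.
For a CNF formula $\phi$, let $\viol_\phi(\sigma)$ be the number of clauses
violated by a truth assignment $\sigma$, and put
\begin{equation}\label{eq:viol}
\viol_\phi(\sigma_\sss\reco\sigma_\ttt)
=\min_{\langle\sigma^{(0)},\dots,\sigma^{(\ell)}\rangle}\;
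\max_{i}\;\viol_\phi(\sigma^{(i)}),
\end{equation}
where the minimum is over reconfiguration sequences from $\sigma_\sss$ to
$\sigma_\ttt$.

An instance of \prb{Gap$_{1,1-\epsilon}$ E3-SAT$(B)$ Reconfiguration} consists
of an E3-CNF formula $\phi$, in which each variable occurs in at most $B$
clauses, and truth assignments $\sigma_\sss,\sigma_\ttt$. If $\phi$ has $m$
clauses, the task is to distinguish $\viol_\phi(\sigma_\sss\reco\sigma_\ttt)=0$
from $\viol_\phi(\sigma_\sss\reco\sigma_\ttt)>\epsilon m$. This is the problem
of~\cite{Ohs23}, whose objective value equals
$1-\viol_\phi(\sigma_\sss\reco\sigma_\ttt)/m$.

\subsection{Constraint Satisfaction Problem and Reconfiguration}

A \emph{$q$-ary constraint graph} $G=(V,E,\Sigma,(\pi_e)_{e\in E})$ consists of
a $q$-uniform hypergraph $(V,E)$ with $E\neq\emptyset$, a finite alphabet
$\Sigma$, and a set $\pi_e\subseteq\Sigma^e$ for each hyperedge $e$.
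An assignment $\psi\colon V\to\Sigma$ \emph{violates} $e$ if
$\psi|_e\notin\pi_e$. Let $\viol_G(\psi)$ count the violated hyperedges, and
define $\viol_G(\psi_\sss\reco\psi_\ttt)$ as in~\eqref{eq:viol}.
In \prb{Gap$_{1,1-\epsilon}$ $q$-CSP$_W$ Reconfiguration} we are given
$(G,\psi_\sss,\psi_\ttt)$ with $\Sigma=[W]$, and must distinguish
$\viol_G(\psi_\sss\reco\psi_\ttt)=0$ from
$\viol_G(\psi_\sss\reco\psi_\ttt)>\epsilon|E|$.

\begin{hypothesis}[RIH~\cite{Ohs23}]\label{hyp:RIH}
For some positive integers $q,W$ and some $\epsilon\in(0,1)$, the problem
\prb{Gap$_{1,1-\epsilon}$ $q$-CSP$_W$ Reconfiguration} is \PSPACE-hard.
\end{hypothesis}

\section{Hardness of Approximation for
\prb{Maxmin E3-SAT$(B)$ Reconfiguration}}

\begin{theorem}[{\cite[Theorem~3.1]{Ohs23}}]\label{thm:main}
If Hypothesis~\ref{hyp:RIH} holds, then
\prb{Gap$_{1,1-\epsilon'}$ E3-SAT$(B)$ Reconfiguration} is \PSPACE-hard for some
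universal constants $B\in\mathbb{N}$ and $\epsilon'\in(0,1)$.
\end{theorem}

Section~\ref{sec:main} produces a formula of bounded width and occurrence,
Section~\ref{sec:width} makes the width exactly $3$, and
Section~\ref{sec:together} combines the two.

\subsection{Gap-preserving Reduction from CSP to SAT of Bounded Occurrence}
\label{sec:main}

\begin{lemma}\label{lem:main}
For all positive integers $q,W$ and every $\epsilon\in(0,1)$, there are a
positive integer $B_0$ and a polynomial-time reduction with the following
properties. It maps $(G,\psi_\sss,\psi_\ttt)$, where $G$ is a $q$-ary constraint
graph over $[W]$ with $m$ hyperedges, to $(\phi,\sigma_\sss,\sigma_\ttt)$ such
that
\begin{enumerate}
\item $\phi$ has at most $qWB_0m$ clauses, each of width $q$ or $W$, and each
variable occurs in at most $B_0$ of them;
\item if $\viol_G(\psi_\sss\reco\psi_\ttt)=0$, then
$\viol_\phi(\sigma_\sss\reco\sigma_\ttt)=0$;
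\item $\viol_\phi(\sigma_\sss\reco\sigma_\ttt)\ge
\viol_G(\psi_\sss\reco\psi_\ttt)-\epsilon m/2$.
\end{enumerate}
\end{lemma}

\paragraph{Expander Graphs.}
We use the following classical fact, which also underlies degree reduction for
ordinary constraint satisfaction. Loops and parallel edges are allowed.

\begin{theorem}[Explicit edge expanders; see {\cite[Section~2]{Din07}}]
\label{thm:expander}
There are constants $d\in\mathbb{N}$ and $h\in(0,1)$ and an algorithm that,
given $n$, constructs in time $n^{O(1)}$ a graph on $n$ vertices of maximum
degree at most $d$ in which at least $hd\cdot\min\{|S|,n-|S|\}$ edges leave each
vertex set $S$.
\end{theorem}

\begin{lemma}[Hitting large rectangles]\label{lem:hit}
For every positive integer $W$ and every $\delta\in(0,1)$, there is a constant
$D$ such that, given a set $U$ of size $n\ge1$, one can construct in polynomial
time a family $H\subseteq U^W$ such that
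\begin{enumerate}
\item[(a)] each element of $U$ appears in at most $D$ tuples of $H$;
\item[(b)] $H$ meets $F_1\times\dots\times F_W$ whenever
$F_1,\dots,F_W\subseteq U$ all have more than $\delta n$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Place the graph of Theorem~\ref{thm:expander} on $U$, and let $r$ be the least
integer with $(1+h)^r\ge\max\{1/\delta,W\}$. Let $H$ consist of all $W$-tuples
whose entries lie in a common ball of radius $2r$. A ball has at most
$b=(d+1)^{2r}$ vertices and a vertex lies in at most $b$ balls, so (a) holds
with $D=b^{W+1}$.

For (b), fix $F\subseteq U$ with $|F|>\delta n$, and let $S_i$ be the set of
vertices within distance $i$ of $F$. Expansion and the degree bound give
\[
|S_{i+1}|\ge|S_i|+h\min\{|S_i|,\,n-|S_i|\}.
\]
Hence $|S_r|>n/2$, since otherwise $|S_r|\ge(1+h)^r|F|>n$. From then on, each
step multiplies the size of the complement by at most $1-h\le1/(1+h)$, so
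$n-|S_{2r}|<n/W$. Applying this to $F_1,\dots,F_W$ and taking a union bound, we
find a vertex within distance $2r$ of all $W$ sets. Its ball contains an element
of each of them, and these elements form a tuple of $H$.
\end{proof}

\paragraph{Reduction.}
Delete the isolated vertices of $G$; this leaves
$\viol_G(\psi_\sss\reco\psi_\ttt)$ unchanged. For $v\in V$, let
$\cloud(v)=\{e\in E: v\in e\}$, so that $\sum_v|\cloud(v)|=qm$.
Set $\delta=\epsilon/(2q)$, and let $H_v\subseteq\cloud(v)^W$ be the family
given by Lemma~\ref{lem:hit}. The formula $\phi$ is as follows.

\begin{description}
\item[Variables:] one variable $x_{v,\alpha,e}$ for each $v\in V$,
$\alpha\in[W]$, and $e\in\cloud(v)$. We call it a \emph{copy} of $(v,\alpha)$.
\item[Negative clauses:] for each $e\in E$ and each forbidden tuple
$\tau\in[W]^e\setminus\pi_e$,
\[
N_{e,\tau}=\bigvee_{v\in e}\neg x_{v,\tau(v),e}.
\]
\item[Positive clauses:] for each $v\in V$ and each $(e_1,\dots,e_W)\in H_v$,
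\[
x_{v,1,e_1}\vee x_{v,2,e_2}\vee\dots\vee x_{v,W,e_W}.
\]
\end{description}

For $\psi\colon V\to[W]$, let $\sigma_\psi$ make $x_{v,\alpha,e}$ true exactly
when $\alpha=\psi(v)$. The endpoints are $\sigma_\sss=\sigma_{\psi_\sss}$ and
$\sigma_\ttt=\sigma_{\psi_\ttt}$. There are $qWm$ variables, and each occurs in
at most $B_0=W^{q-1}+D$ clauses. This gives item~1 of Lemma~\ref{lem:main}.

\paragraph{Correctness.}
Completeness (item~2) follows by applying the next claim to each step of a
sequence of satisfying assignments for $G$.

\begin{claim}\label{clm:complete}
If $\psi$ and $\psi'$ are adjacent and both satisfy $G$, then
$\viol_\phi(\sigma_\psi\reco\sigma_{\psi'})=0$.
\end{claim}

\begin{proof}
If $\psi$ and $\psi'$ differ at $v$, start from $\sigma_\psi$, make the copies
of $(v,\psi'(v))$ true one at a time, and then make the copies of $(v,\psi(v))$
false one at a time. If $\psi=\psi'$, stay at $\sigma_\psi$.

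At every moment, each vertex has a value all of whose copies are true, so all
positive clauses hold. Also, a copy of $(u,\alpha)$ is true only if
$\alpha\in\{\psi(u),\psi'(u)\}$. If $N_{e,\tau}$ were violated, we would
therefore have $\tau(u)\in\{\psi(u),\psi'(u)\}$ for all $u\in e$. Since $\psi$
and $\psi'$ differ in at most one vertex, $\tau$ would equal $\psi|_e$ or
$\psi'|_e$. Both belong to $\pi_e$, whereas $\tau$ does not.
\end{proof}

For soundness (item~3), we decode an arbitrary truth assignment $\sigma$. Put
\[
F_{v,\alpha}=\{e\in\cloud(v): x_{v,\alpha,e}\text{ is false under }\sigma\},
\]
and let $\dec(\sigma)$ assign to $v$ the value $\alpha$ that minimizes
$|F_{v,\alpha}|$, taking the smallest $\alpha$ in case of a tie.

\begin{claim}\label{clm:sound}
Every $\sigma$ satisfies
$\viol_G(\dec(\sigma))\le\viol_\phi(\sigma)+\epsilon m/2$.
\end{claim}

\begin{proof}
Write $\psi=\dec(\sigma)$. Let $\sigma$ violate $t$ negative clauses and, for
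each vertex $v$, exactly $t_v$ of the positive clauses of $v$.

Fix $v$. Its violated positive clauses correspond to the $t_v$ tuples of $H_v$
that lie in $F_{v,1}\times\dots\times F_{v,W}$. For every $\alpha$, remove the
$\alpha$-th entries of these tuples from $F_{v,\alpha}$. Each set loses at most
$t_v$ elements, and the product of what remains misses $H_v$. By
Lemma~\ref{lem:hit}(b), one of the remaining sets has at most
$\delta|\cloud(v)|$ elements. The choice of $\psi(v)$ now gives
\begin{equation}\label{eq:few}
|F_{v,\psi(v)}|\le\delta|\cloud(v)|+t_v.
\end{equation}

If $\psi$ violates $e$, then $N_{e,\psi|_e}$ is a clause of $\phi$. Either
$\sigma$ violates this clause, or $e\in F_{v,\psi(v)}$ for some $v\in e$.
Consequently, by~\eqref{eq:few},
\[
\viol_G(\psi)\le t+\sum_{v}|F_{v,\psi(v)}|
\le t+\sum_v t_v+\delta qm=\viol_\phi(\sigma)+\epsilon m/2.\qedhere
\]
\end{proof}

The value of $\dec(\sigma)$ at $v$ depends only on the variables
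$x_{v,\alpha,e}$ of that vertex, so $\dec$ preserves adjacency. Moreover
$\dec(\sigma_\psi)=\psi$, because under $\sigma_\psi$ the set $F_{v,\alpha}$ is
empty exactly when $\alpha=\psi(v)$. Thus $\dec$ maps every reconfiguration
sequence from $\sigma_\sss$ to $\sigma_\ttt$ to one from $\psi_\sss$ to
$\psi_\ttt$. Applying Claim~\ref{clm:sound} to each of its members gives item~3
and finishes the proof of Lemma~\ref{lem:main}.\qed

\subsection{Gap-preserving Reduction from SAT to E3-SAT}\label{sec:width}

One operation serves both to shorten and to lengthen clauses.

\begin{lemma}\label{lem:width}
Let $k\ge4$ and $B_0\ge1$. Suppose that the clauses of $\phi$ have width at most
$k$ and that each variable occurs in at most $B_0$ of them. Then
$(\phi,\sigma_\sss,\sigma_\ttt)$ can be mapped in polynomial time to
$(\phi',\sigma'_\sss,\sigma'_\ttt)$ such that
\begin{enumerate}
\item $\phi'$ is an E3-CNF formula with at most $k$ times as many clauses as
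$\phi$, and each variable occurs in at most $kB_0$ of them;
\item if $\viol_\phi(\sigma_\sss\reco\sigma_\ttt)=0$, then
$\viol_{\phi'}(\sigma'_\sss\reco\sigma'_\ttt)=0$;
\item $\viol_{\phi'}(\sigma'_\sss\reco\sigma'_\ttt)\ge
\viol_\phi(\sigma_\sss\reco\sigma_\ttt)$.
\end{enumerate}
\end{lemma}

\begin{proof}
To \emph{split} a clause $C$, write its set of literals as $A\cup A'$, take a
new variable $z$, and replace $C$ by $(A\vee z)\wedge(A'\vee\neg z)$. Extend
each endpoint by making $z$ false if it satisfies $A$, and true otherwise.
A satisfying endpoint stays satisfying. We check items~2 and~3 for one split;
they then hold for any succession of splits.

For item~2, consider adjacent satisfying assignments of the old formula. The
literals of $C$ are on distinct variables, so some literal of $C$ is true under
both. Make $z$ false if that literal is in $A$, and true otherwise. This extends
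the two assignments to adjacent satisfying assignments of the new formula. Since
any two extensions of one assignment are adjacent, these steps link up with each
other and with the new endpoints. For item~3, discard $z$ from a reconfiguration
sequence. Whenever $C$ is violated, so is one of its two replacements.

Now split until all widths equal $3$. For width $w>3$, let $A$ consist of two
literals and $A'$ of the rest, obtaining widths $3$ and $w-1$. For $w<3$, take
$A=A'=C$, obtaining width $w+1$ twice. An original clause of width $1$, $2$, or
$w\ge3$ ends as $4$, $2$, or $w-2$ clauses, respectively, hence at most $k$.
An old variable occurs only in the descendants of at most $B_0$ original
clauses, and a new variable only in the descendants of one. This proves item~1.
\end{proof}

\subsection{Putting It Together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $q,W,\epsilon$ from Hypothesis~\ref{hyp:RIH}. To an instance
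$(G,\psi_\sss,\psi_\ttt)$ with $m$ hyperedges, apply Lemma~\ref{lem:main} and
then Lemma~\ref{lem:width} with $k=\max\{q,W,4\}$. We obtain an E3-CNF formula
$\phi'$ with at most $qWBm$ clauses, in which each variable occurs at most
$B=kB_0$ times. If $\viol_G(\psi_\sss\reco\psi_\ttt)=0$, then
$\viol_{\phi'}(\sigma'_\sss\reco\sigma'_\ttt)=0$. If
$\viol_G(\psi_\sss\reco\psi_\ttt)>\epsilon m$, then
$\viol_{\phi'}(\sigma'_\sss\reco\sigma'_\ttt)>\epsilon m/2$, which is more than
an $\epsilon'$-fraction of the clauses for $\epsilon'=\epsilon/(2qWB)$.
\end{proof}

\section{Conclusions}

A single sparsified encoding, followed by clause splitting, carries RIH to
bounded-occurrence \prb{E3-SAT Reconfiguration}. The reduction is unconditional
and maps satisfying endpoints to satisfying endpoints, so it transfers
\NP-hardness as well, and the applications in \cite[Section~4]{Ohs23} can be
derived from it as before. For fixed $q$ and $W$, the radius in
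Lemma~\ref{lem:hit} is $O(\log(2/\epsilon))$, so $B$ and $1/\epsilon'$ are
polynomial in $1/\epsilon$. As in~\cite{Ohs23}, the occurrence bound does depend
on the initial gap. This is harmless for Theorem~\ref{thm:main}, but it is the
obstacle noted in~\cite{HO24a} to using such a degree reduction inside a proof
of RIH in the style of Dinur~\cite{Din07}.

\end{document}
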